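\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\BS}{\mathbb S}
\newcommand{\HT}{\mathcal H^{\rm T}}
\newcommand{\HL}{\mathcal H^{\rm L}}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\SB}{\mathsf B}
\newcommand{\SL}{\mathsf L}
\newcommand{\SR}{\mathsf R}
\newcommand{\SSS}{\mathsf S}
\newcommand{\ST}{\mathsf T}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\spp}{\mathsf p}
\newcommand{\sx}{\mathsf x}
\newcommand{\sz}{\mathsf z}
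\newcommand{\hH}{\widehat H}
\newcommand{\ha}{\hat a}

\begin{document}

\title[Verlinde's scalar product on the one-holed torus]
{Verlinde's scalar product and the completeness of the Liouville conformal blocks on the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Verlinde proposed that the Virasoro conformal blocks are the square-integrable holomorphic wave functions on Teichm\"uller space, with a scalar product given by an integral against Liouville theory of central charge $26-c$. We prove this form of his conjecture for the one-holed torus, for all $c\ge25$ and all boundary lengths. The conformal blocks map the quantized Teichm\"uller space onto an explicit weighted Bergman space, and Verlinde's integral converges absolutely and equals the scalar product of quantum Teichm\"uller theory.
\end{abstract}

\maketitle

\section{Introduction}

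Verlinde's conjecture \cite{V} on the relation between Liouville theory and the quantized Teichm\"uller spaces has two parts. The first says that the two theories produce the same representation of the mapping class group. Teschner \cite{T1} established this in genus zero by comparing the fusion and braiding kernels. The comparison was extended to the remaining Moore--Seiberg move in \cite{T2,TV}, see also \cite{DKKSS}. Baverez, Guillarmou, Kupiainen, Rhodes and Xie \cite{BGKRX} have recently constructed the Liouville side in all genera, with the conformal blocks as global holomorphic sections on Teichm\"uller space. In these works the scalar product is defined by an integral over the intermediate momenta.

The second part says that this Hilbert space is the K\"ahler quantization of Teichm\"uller space. Its vectors should be the square-integrable holomorphic sections. Their scalar product should be an integral over Teichm\"uller space, weighted by the partition functions of the ghosts and of timelike Liouville theory. Teschner raised the existence of such a coherent state representation in the last section of \cite{T1}. Collier, Eberhardt and Zhang \cite{CEZ} made the integral formula the starting point of Virasoro TQFT. They argued that it makes the conformal blocks orthogonal, and computed it for the unpunctured torus, where the blocks are characters.

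To our knowledge neither the integral formula nor the completeness of the blocks has been proved for a surface with nontrivial blocks. The integral extends over infinitely many fundamental domains, so it depends on the behavior of the blocks at the boundary of Teichm\"uller space. Moreover, the crossing transformations for $c\le1$, proposed in \cite{RT}, have been established only at rational values of $b^2$ \cite{RoT}, see the discussion in \cite{BGPT}.

In this paper we prove the second part for the one-holed torus (Theorem \ref{main}). The timelike blocks turn out to be the basis dual to the Liouville blocks. From this we derive their modular transformation, and by iterating it we bound them up to the real axis. Verlinde's integral then becomes an inverse Laplace transform, and every square-integrable holomorphic function is seen to be a superposition of blocks. The converse inclusion is obtained from the shear coordinates, by interpolation in the boundary length.

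We take the first part of the conjecture as known, in the form of the formulae (\ref{SW}) and (\ref{cross}) below. The second of these was derived in \cite{T2,HJS2} at the level of rigor usual in conformal field theory, and we do not reprove it. Nothing is assumed about timelike Liouville theory.

\section{The quantized Teichm\"uller space of the one-holed torus}

\subsection{Special functions}
Throughout, $0<b\le1$, $P_0\in\BR$, and
\[
Q=b+b^{-1},\quad c=1+6Q^2,\quad \alpha=\tfrac Q2+iP_0,\quad \Delta=\alpha(Q-\alpha)\ge1,\quad k=\Delta+\tfrac12 .
\]
The hole has length $4\pi b|P_0|$. The letters $C$ and $\gamma$ stand for large and small positive constants. A sign $\pm$ in the argument of $\Gamma_b$ or $S_b$ indicates the product over both signs. A \emph{sector} is a set $|\arg P|\le\phi$ with $\phi<\pi/2$.

Let $\Gamma_b$ be the double gamma function and $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$, see e.g.\ \cite{E}. The poles of $S_b$ are at $-mb-nb^{-1}$, $m,n\ge0$, and $S_b(z)\sim1/2\pi z$ at $z=0$. For $\pm\Im z>0$ one has
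\begin{equation}\label{Sb}
S_b(z)=e^{\mp\frac{\pi i}2\left(z(z-Q)+\frac{Q^2+1}6\right)+\epsilon(z)},\qquad
|\epsilon(z)|\le C(1+|\Re z|)\frac{e^{-\gamma|\Im z|}}{|\Im z|}.
\end{equation}
In a vertical strip this is the standard asymptotics. Each use of $S_b(z+b)=2\sin(\pi bz)S_b(z)$ adds a term $\log(1-e^{\pm2\pi ibz})$ to $\epsilon$, which gives the general case. The same argument shows that for $\Re z\ge Q/4$ the upper bound on $\Re\epsilon$ holds without the denominator. The main term in (\ref{Sb}) has modulus $e^{\pi|\Im z|(\Re z-Q/2)}$.

Define
\begin{gather*}
\mu(P)=4\sinh2\pi bP\,\sinh2\pi b^{-1}P,\qquad
N_\alpha(P)=\frac{\Gamma_b(Q\pm2iP)}{\Gamma_b(Q-\alpha\pm2iP)},\\
\rho(P)=\frac{\mu(P)}{N_\alpha(P)N_{Q-\alpha}(P)},\qquad
G(\xi)=S_b(\tfrac\alpha2\pm i\xi).
\end{gather*}
For $z=2iP$ and for $z=-2iP$ one has
\[
N_\alpha(P)=\frac{\Gamma_b(z)\Gamma_b(Q+z)}{\Gamma_b(\alpha+z)\Gamma_b(Q-\alpha+z)}\,S_b(\alpha+z)S_b(Q-z).
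\]
By Barnes' asymptotic formula the fraction is $z^{-\Delta}(1+o(1))$ as $z\to\infty$ away from the negative axis. Choosing the sign with $\Re z\ge0$ and using (\ref{Sb}) we get
\begin{equation}\label{Nas}
\begin{aligned}
N_\alpha(P)&=(2P)^{-\Delta}e^{2\pi\alpha P}(1+o(1))&&\text{in sectors},\\
|N_\alpha(P)|&\le Ce^{C|P|(1+1/\Re P)}&&\text{for }\Re P>0.
\end{aligned}
\end{equation}
For large $\Re\xi$, (\ref{Sb}) also gives
\begin{equation}\label{Gas}
G(\xi)=\exp\bigl(-\pi(Q-\alpha)\xi+O((1+|\Im\xi|)e^{-\gamma\Re\xi})\bigr).
\end{equation}
We often use the variable $t=P^2$ and the function $\nu(t)=2P/\rho(P)$. It is holomorphic off $(-\infty,0]$ and positive on $\BR_+$. In sectors its modulus is comparable to $|t|^{-1/2}$ near $0$ and to $|t|^{1-k}$ near $\infty$.

\subsection{The Hilbert space and the mapping class group}
Let $\HT=L^2(\BR)$, with $[\spp,\sx]=1/2\pi i$. The shear coordinates of a triangulation are
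\[
\sz_1=2\pi b(\spp-\sx),\qquad \sz_2=2\pi b(\spp+\sx),\qquad \sz_3=2\pi b(P_0-2\spp).
\]
The length operator of the cycle disjoint from the third edge is
\[
\SL=\sh_1+\sh_2+\sh_3,\qquad \sh_1=e^{2\pi b\spp},\quad\sh_2=e^{2\pi b\sx},\quad \sh_3=e^{-2\pi b\spp}.
\]
Its Dehn twist is $\ST=e^{2\pi i\spp^2}e_b(\sx-\spp)$, where $e_b$ is Faddeev's quantum dilogarithm, $e_b(z-\frac{ib}2)=(1+e^{2\pi bz})e_b(z+\frac{ib}2)$. Let $\SR_0$ be a metaplectic operator with $\SR_0^{-1}\sz_i\SR_0=\sz_{i+1}$ at $P_0=0$, the indices being taken mod $3$. Then
\begin{equation}\label{Rdef}
\SR_{P_0}=\sh_1^{-iP_0/b}\,\SR_0\,\sh_1^{-iP_0/b}
\end{equation}
permutes the $\sz_i$ in the same way for general $P_0$. The operators $\ST$ and $\SR_{P_0}$ generate the projective representation of the mapping class group.

\subsection{The length representation}
By Kashaev's theorem \cite{Ka,FT}, $\HT$ can be identified with $L^2(\BR_+,\mu\,dP)$ in such a way that $\SL=2\cosh2\pi bP$ and $\ST=e^{2\pi iP^2}$. The span of the Gaussians is a core for $\SL$. In this representation the S-move $\SSS$, which is $\ST\SR_{P_0}$ times a phase, is the unitary operator \cite{TV,DKKSS}
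\begin{equation}\label{SW}
\begin{aligned}
(\SSS f)(P)&=\frac{\sqrt2}{S_b(\alpha)}\int_0^\infty I(p,P)f(p)\,\mu(p)\,dp,\\
I(p,P)&=\int_\BR e^{4\pi ip\xi}\,G(\xi+P)G(\xi-P)\,d\xi .
\end{aligned}
\end{equation}

\section{Liouville theory on the torus}

\subsection{Conformal blocks}
Let $\tau=x+iy\in\BH$ and $q=e^{2\pi i\tau}$. The one-point block with external weight $\Delta$ and internal weight $Q^2/4+t$ is $F(t,\tau)/\eta(\tau)$, where
\[
F(t,\tau)=q^tH(t,\tau),\qquad H(t,\tau)=\sum_{j\ge0}a_j(t)q^j .
\]
The rational functions $a_j$ are determined, for generic $b$, by the recursion \cite{Po,HJS1,FL}
\begin{equation}\label{rec}
H(t,\tau)=1+\sum_{m,n\ge1}\frac{R_{mn}\,q^{mn}}{t-t_{mn}}H(t_{mn}+mn,\tau),\qquad t_{mn}=-\tfrac14(mb+nb^{-1})^2 .
\end{equation}
Here $R_{mn}=\frac12\prod(rb+sb^{-1}-\alpha)/\prod'(rb+sb^{-1})$. The products run over $1-m\le r\le m$ and $1-n\le s\le n$, and the prime omits $(0,0)$ and $(m,n)$. Convergence of the series for $H$ is part of Lemma \ref{dual}. The modular transformation of the blocks is \cite{T2,HJS2,E}
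\begin{equation}\label{cross}
\begin{aligned}
F(p^2,-1/\tau)&=(-i\tau)^k\int_0^\infty\BS(p,P)\,F(P^2,\tau)\,dP,\\
\BS(p,P)&=\frac{\sqrt2\,N_\alpha(p)\mu(P)}{S_b(\alpha)N_\alpha(P)}\,I(p,P).
\end{aligned}
\end{equation}

To $f\in\HT$ we associate the holomorphic function
\begin{equation}\label{Ff}
F_f(\tau)=\int_0^\infty f(P)\,\frac{F(P^2,\tau)}{N_\alpha(P)}\,\mu(P)\,dP .
\end{equation}
Lemma \ref{dual} shows that $f\mapsto F_f$ is injective. Let $\HL$ be its image, with the scalar product of $\HT$. Thus $\HL$ consists of the functions $\int g(t)F(t,\tau)dt$ for which the squared norm $\int|g|^2\nu\,dt$ is finite, and evaluation at a point is continuous on $\HL$. By (\ref{SW}) and (\ref{cross}),
\begin{equation}\label{equiv}
F_{\ST f}(\tau)=F_f(\tau+1),\qquad F_{\SSS f}(\tau)=(-i\tau)^{-k}F_f(-1/\tau).
\end{equation}
This is the first part of Verlinde's conjecture.

\subsection{The timelike one-point function}
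Let $\hH(t,\tau)=\sum\ha_j(t)q^j$ be the function $H$ for the parameters $(26-c,\,1-\Delta,\,-t)$, and put $E(t,\tau)=q^{-t}\hH(t,\tau)$. Define
\begin{equation}\label{Wdef}
W(\tau)=\frac8i\int_{1-i\infty}^{1+i\infty}\frac{P^2}{\rho(P)}\,E(P^2,\tau)E(P^2,-\bar\tau)\,dP .
\end{equation}
Up to a constant, $W/|\eta|^2$ is the torus one-point function of timelike Liouville theory, with the structure constants and the contour of \cite{RS,CEMR}. The ghosts contribute $|\eta|^4$, and the blocks are $F/\eta$. Verlinde's scalar product is therefore $\int_\BH\bar F_1F_2\,W\,d^2\tau$, where $d^2\tau=dx\,dy$.

\subsection{Statement of the result}
Let $\lambda(\tau)$ be the length of the shortest nonzero vector in $\mathbb Z+\tau\mathbb Z$, and put
\[
\omega(\tau)=y^{-1/2}\lambda(\tau)^{2\Delta-2}.
\]
This weight equals $y^{-1/2}$ on the standard fundamental domain. It is periodic and satisfies $\omega(-1/\tau)=|\tau|^{4-2k}\omega(\tau)$. For any weight $v$ let $A^2(v)$ be the space of holomorphic functions on $\BH$ with $\int|F|^2v\,d^2\tau<\infty$.

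\begin{thm}\label{main}
Let $c\ge25$ and $P_0\in\BR$.
\begin{itemize}
\item[(a)] $\HL=A^2(\omega)$, with equivalent norms. Every $F\in A^2(\omega)$ is thus of the form {\rm(\ref{Ff})} for a unique $f\in\HT$.
\item[(b)] $W(\tau+1)=W(\tau)$, $\;W(-1/\tau)=|\tau|^{4-2k}W(\tau)$, and $|W|\le C\omega$.
\item[(c)] For all $f_1,f_2\in\HT$ one has, with absolute convergence,
\[
\int_\BH\overline{F_{f_1}(\tau)}\,F_{f_2}(\tau)\,W(\tau)\,d^2\tau=\langle f_1,f_2\rangle_{\HT}.
\]
\end{itemize}
\end{thm}

Part (c) is the precise meaning of the orthogonality relation
\[
\int_\BH\overline{F(P^2,\tau)}\,F(P'^2,\tau)\,W(\tau)\,d^2\tau=\frac{\delta(P-P')}{\rho(P)}
\]
proposed in \cite{CEZ}. For $c=25$ and $P_0=0$ one has $H=\hH=1$, $\rho=4P^2$ and $W=y^{-1/2}$, and the theorem reduces to the Paley--Wiener theorem.

\section{The dual conformal blocks}

\subsection{Convergence and duality}
We do not claim the first lemma as new. Convergence of the instanton sum is studied in greater generality in \cite{LF}, and the symmetry $c\to26-c$ of the recursion is familiar from minimal string theory. We include a proof because we need the uniform bounds.

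\begin{lem}\label{dual}
\begin{itemize}
\item[(i)] For $\Re P>0$ and $\ell=\log(2+1/\Re P)$ one has $|\ha_j(P^2)|\le e^{C\ell\sqrt j}$ and $|\hH(P^2,\tau)|\le e^{C\ell^2/y}$.
\item[(ii)] The triangular matrices $\bigl(a_{n-m}(u+m)\bigr)_{n,m\ge0}$ and $\bigl(\ha_{n-m}(u+n)\bigr)_{n,m\ge0}$ are inverse to each other. In particular
\begin{equation}\label{mono}
q^u=\sum_{j\ge0}\ha_j(u+j)\,F(u+j,\tau).
\end{equation}
\item[(iii)] For each $\varrho<1$ the sum $\sum_j|a_j(t)|\varrho^j$ is bounded on $|\arg t|\le3\pi/4$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The AGT formula \cite{FL} reads, for the dual parameters,
\[
\hH=\prod_{n\ge1}(1-q^n)^{2\Delta}\sum_{Y_1,Y_2}q^{|Y_1|+|Y_2|}\prod_{i,i'=1}^2\prod_{s\in Y_i}\Bigl(1+\frac{\Delta-1}{X(X+b-b^{-1})}\Bigr).
\]
Here $X=b\,{\rm leg}_{Y_{i'}}(s)+b^{-1}({\rm arm}_{Y_i}(s)+1)+2iP_{ii'}$, with $P_{12}=-P_{21}=P$ and $P_{ii}=0$. Along a row or a column of $Y_i$ the real part of $X$ is monotone, with steps at least $b$. Both factors of the denominator are at least $b$ if $i=i'$, and have imaginary part $\pm2\Re P$ otherwise. The product over a row or a column is therefore at most $e^{C\ell}$. A diagram with at most $j$ boxes is covered by $\sqrt j$ rows and $\sqrt j$ columns. The number of pairs of total size $j$ and the $j$-th coefficient of the prefactor are at most $e^{C\sqrt j}$. This proves the first bound, and summation over $j$ gives the second.

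(ii) The coefficients $R_{mn}$ are unchanged under $b\to ib$, $P_0\to iP_0$. Indeed, the numerator is invariant by the reflection $s\to1-s$. The denominator acquires $i^{4mn-2}=-1$ and, after $s\to-s$, the factor $\prod_{|r|<m}(rb-nb^{-1})/(rb+nb^{-1})=-1$. Hence
\[
\hH(t,\tau)=1-\sum_{m,n\ge1}\frac{R_{mn}\,q^{mn}}{t-t_{mn}-mn}\hH(t_{mn},\tau).
\]
We show by induction that $D_l(u)=\sum_{i+j=l}a_i(u)\ha_j(u+l)$ vanishes for $l\ge1$. By continuity we may take $b$ transcendental. The rational function $D_l$ vanishes at infinity and has at most simple poles. The factors $a_i$ contribute the residue $R_{mn}D_{l-mn}(t_{mn}+mn)$ at $u=t_{mn}$. The factors $\ha_j$ contribute $-R_{mn}D_{l-mn}(u)$ at $u=t_{mn}+mn-l$. For $mn<l$ both vanish. For $mn=l$ they occur at the same point and cancel. So $D_l=0$.

(iii) Let $|\arg u|\le3\pi/4$, and let $V_u$ be the second matrix in (ii), acting on sequences with the norm $\sum|x_n|\varrho^n$. For $j\ge1$ the function $\ha_j$ vanishes at infinity. Together with (i) this shows that $V_u-1$ is compact, depends continuously on $u$, and tends to zero as $u\to\infty$. Being unitriangular, $V_u$ is injective. Hence it is invertible, with uniformly bounded inverse. The first column of $V_u^{-1}$ is $(a_j(u))_j$.
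\end{proof}

It follows that the operators
\[
(Ug)(t)=\sum_{j\le t}a_j(t-j)g(t-j),\qquad (Vg)(t)=\sum_{j\le t}\ha_j(t)g(t-j)
\]
are bounded and mutually inverse on $L^2(\BR_+,e^{-4\pi ty}dt)$ and on $L^2(\BR_+,t^{-1/2}e^{-4\pi ty}dt)$, for every $y>0$. Moreover
\begin{equation}\label{UF}
\int_0^\infty g(t)F(t,\tau)\,dt=\int_0^\infty(Ug)(t)\,q^t\,dt .
\end{equation}

\subsection{Splitting the modular kernel}
The dual blocks transform with one half of $\BS$, as in the proposal of \cite{RT}. We define this half by a contour integral, which avoids small denominators. Since the blocks depend on $P_0$ only through $\Delta$, we assume $P_0\le0$ in the rest of this section.

\begin{lem}\label{jost}
There are constants $P_1,\Lambda\ge1$ and a function $\kappa(p,P)$, holomorphic for $|\arg P|\le2\pi/5$, $|P|\ge P_1$, $\Re p\ge1/|P|$, with the following properties.
\begin{itemize}
\item[(i)] $|\kappa|\le Ce^{C|p|(1+1/\Re p)}$, and $\kappa=p(-ip)^{-\Delta}(1+o(1))$ when $p,P\to\infty$ with $p$ in a sector.
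\item[(ii)] Put $J(p,P)=\sqrt2\,P^\Delta p^{-1}e^{-4\pi ipP}\kappa(p,P)$. For $P\ge0$ the kernel $\BS(p,P)$ continues holomorphically to $\Re p\ge\Lambda$. There $|\BS|\le e^{C|p|}$ if $P\le P_1$, and $|\BS-J|\le e^{C(|p|+P)}|e^{4\pi ipP}|$ if $P\ge P_1$.
\end{itemize}
\end{lem}

\begin{proof}
In the upper half-plane the integrand of $I$ has two series of poles, $\xi=\pm P+i(\frac\alpha2+mb+nb^{-1})$. By (\ref{Sb}) it grows at most exponentially along vertical lines that keep a fixed distance from them. For large $\Re p$ we may therefore replace the real line by a loop around both series or, if $P$ is large, by two loops. Let $J$ be the contribution of the loop around the series at $-P$. Estimating the other loop, or the single loop, with (\ref{Sb}) and (\ref{Nas}) gives (ii).

With $\xi=-P+i\frac\alpha2+iw$ we have
\[
J=\frac{\sqrt2\,N_\alpha(p)\mu(P)}{S_b(\alpha)N_\alpha(P)}\,e^{-4\pi ipP-2\pi\alpha p}\;
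i\oint e^{-4\pi pw}S_b(-w)S_b(\alpha+w)\,G(2P-i\tfrac\alpha2-iw)\,dw,
\]
where the contour runs counterclockwise around $[0,\infty)$. Put $\vartheta=\Re p/2|p|$. Take the contour to consist of the segment $\Re w=-\frac14$, $|\Im w|\le\vartheta$, and of the two curves
\[
|\Im w|=\min\bigl(\vartheta(\Re w+\tfrac54),\,\Re P\bigr),\qquad\Re w\ge-\tfrac14 .
\]
On it (\ref{Gas}) gives
\[
G(2P-i\tfrac\alpha2-iw)=e^{-2\pi(Q-\alpha)P+\pi i\Delta/2}\;e^{\pi i(Q-\alpha)w}\;e^{O((1+|\Re w|)e^{-\gamma|P|})}.
\]
The main terms (\ref{Sb}) of $S_b(-w)S_b(\alpha+w)e^{\pi i(Q-\alpha)w}$ have the modulus
\[
\exp\Bigl(\pi\Re w\,\bigl(|\Im w+P_0|-|\Im w|+P_0\bigr)-\tfrac{\pi Q}2\bigl(|\Im w|+\Im w\bigr)\Bigr).
\]
This is bounded on the contour because $P_0\le0$. The error terms contribute at most $\exp(C/\vartheta+C|\Re w|e^{-\gamma|P|})$. Finally $|e^{-4\pi pw}|\le e^{C|p|-2\pi\Re p\,\Re w}$. If $P_1$ is large, the integral therefore converges for $\Re p\ge1/|P|$, is unchanged by the deformations between these contours, and is holomorphic. With (\ref{Nas}) we obtain the bound in (i).

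For $p$ in a sector, move the contour across the pole $w=0$, so that it begins at $\Re w=b/2$ and satisfies $|\Im w|\le\vartheta\Re w$. The pole contributes $S_b(\alpha)G(2P-i\frac\alpha2)$ to $i\oint$. The rest is smaller by a factor $O(e^{-\pi b\Re p})$. Now (\ref{Nas}) and (\ref{Gas}) give the asymptotics in (i).
\end{proof}

\subsection{The modular transformation of the dual blocks}
Write $\tau'=-1/\tau$, $y'=\Im\tau'$, $\theta=\arg\tau$ and $P_*=P\tau$. Note that $|P_*|\sqrt{y'}=|P|\sqrt y$. For $|\arg P|\le2\pi/5$ and $|P|\ge P_1$ define
\begin{equation}\label{Kdef}
\CK(P,\tau)=-\sqrt2\,(-i\tau)^{k-2}P^{\Delta-1}\int_{\Lambda-i\infty}^{\Lambda+i\infty}e^{2\pi i(p-P_*)^2/\tau}\,\kappa(p,P)\,\hH(p^2,\tau')\,dp .
\end{equation}
The prefactor has modulus $(2/|\tau|)^{1/2}|P_*|^{\Delta-1}$. An equivalent form of the definition is
\begin{equation}\label{Kdef2}
Pe^{-2\pi iP^2\tau}\CK(P,\tau)=-(-i\tau)^{k-2}\int_{\Lambda-i\infty}^{\Lambda+i\infty}J(p,P)\,E(p^2,\tau')\,p\,dp .
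\end{equation}
We first localize the integral at its saddle point.

\begin{lem}\label{saddle}
Let $0<\beta<\pi/2$ and $0<\delta<\frac12\sin\beta$. There is an $r_0$ such that for $|\tau|\le1$, $|\arg P|\le2\pi/5$, $|P|\sqrt y\ge r_0$ and $|\arg P_*|\le\frac\pi2-\beta$ one has
\[
|\CK(P,\tau)|\le1+\Bigl(\frac2{|\tau|}\Bigr)^{1/2}\int_{|s|\le\delta|P_*|}e^{-2\pi s^2/|\tau|}\,|P_*|^{\Delta-1}\bigl|\kappa(p_s,P)\,\hH(p_s^2,\tau')\bigr|\,ds,
\]
where $p_s=P_*+se^{i(\pi/4+\theta/2)}$.
\end{lem}

\begin{proof}
Deform the contour into the segment $\{p_s\}$ and the two vertical half-lines $p=p_{\pm\delta|P_*|}\pm iv$, $v\ge0$. Put $Z=|P||P_*|\ge r_0^2$. On the new contour $\Re p\ge\gamma|P_*|$, which exceeds both $1/|P|$ and $1/\sqrt{y'}$ if $r_0$ is large.

Since $\cos(\frac\pi4-\frac\theta2)\ge\frac12$ and $\sin\theta>0$, the Gaussian on the half-lines is at most $\exp(-2\pi\delta|P|(\delta|P_*|+v))$. We have $|P|\ge r_0$ and $|P|\ge r_0^2/|P_*|$. So Lemma \ref{jost} gives $|\kappa|\le C\exp(C|P|(|P_*|+v)/r_0)$. Lemma \ref{dual} gives $|\hH|\le Ce^{C/y'}\le Ce^{CZ/r_0^2}$. For large $r_0$ the half-lines thus contribute at most
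\[
C|\tau|^{-1/2}|P|^{-1}|P_*|^{\Delta-1}e^{-\pi\delta^2Z}\le CZ^{\Delta-1}e^{-\pi\delta^2Z}\le1.\qedhere
\]
\end{proof}

\begin{propn}\label{dualcross}
$\CK(P,\tau)=\hH(P^2,\tau)$.
\end{propn}

\begin{proof}
By analyticity it suffices to prove this at points $\sigma$ with $|\sigma|\le1$ and $0<\arg\sigma<\pi/12$. Fix such a point and put $\sigma'=-1/\sigma$, $y_\sigma=\Im\sigma$. By Lemma \ref{saddle} the function $g(t)=\CK(\sqrt t,\sigma)-\hH(t,\sigma)$ is bounded for $|\arg t|\le2\pi/3$ and $|t|$ large. We write $\equiv$ for equality up to a function of $\tau$ that is holomorphic near $\sigma$.

\emph{Step 1: the Cauchy kernel.} For $y>y_\sigma$ we claim
\begin{equation}\label{cauchy}
\int_1^\infty F(t,\tau)E(t,\sigma)\,dt\equiv\frac i{2\pi}\frac1{\tau-\sigma}.
\end{equation}
Expand $E$ and split the $j$-th integral at $t=j+1$. By (\ref{mono}) the upper parts add up to $\int_1^\infty e^{2\pi iu(\tau-\sigma)}du$. The $j$-th lower part is at most $e^{C\sqrt j}\max(|q|,e^{-2\pi y_\sigma})^j$ times a locally bounded factor. The sum of the lower parts is therefore holomorphic on $\BH$. This proof of (\ref{cauchy}) is valid for every $\sigma\in\BH$.

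\emph{Step 2: transposition of {\rm(\ref{cross})}.} Take $\tau=\sigma+i\varepsilon$ with small $\varepsilon>0$, and apply (\ref{cauchy}) to $(\tau',\sigma')$. Write $t=p^2$ and rotate the contour to the ray $p=\sigma s$, $s\ge s_0$, where $\Re\sigma s_0=\Lambda$. This is allowed because $\arg(\tau'-\sigma')$ is close to $\frac\pi2-2\arg\sigma$. Now insert (\ref{cross}), which continues to complex $p$ by Lemma \ref{jost}.

Up to factors $e^{C(s+P)}$, the part $J$ of the kernel gives an integrand of size $e^{-2\pi y_\sigma(s-P)^2-2\pi\varepsilon P^2}$. So we may exchange the integrals. The part $\BS-J$ gives $e^{-2\pi y_\sigma(s+P)^2-2\pi\varepsilon P^2}$. Its contribution is holomorphic near $\tau=\sigma$, and so is that of the range $P\le P_1$. Hence
\[
\frac i{2\pi}\frac{\tau\sigma}{\tau-\sigma}\equiv(-i\tau)^k\int_{P_1}^\infty 2\,dP\,F(P^2,\tau)\int_{\rm ray}J(p,P)E(p^2,\sigma')\,p\,dp .
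\]
The ray can be rotated to the part of the line $\Re p=\Lambda$ above $\sigma s_0$. The rest of this line contributes $O(e^{CP})$ to the inner integral, hence a holomorphic function to the outer one. By (\ref{Kdef2}), and since $-(-i\sigma)^2=\sigma^2$, formula (\ref{cauchy}) remains true when $\hH$ is replaced by $\CK$ and the lower limit by a large number $R$. In other words
\[
D(\tau):=\int_R^\infty F(t,\tau)\,e^{-2\pi it\sigma}g(t)\,dt\equiv0 .
\]

\emph{Step 3: uniqueness.} Rotating the contour to $R\pm i\BR_+$ continues $D$ to $\pm\Re(\tau-\sigma)>0$. There it is $O(1/|\Re(\tau-\sigma)|)$ for $y\ge y_\sigma/2$. So $D$ belongs to the Hardy space of a half-plane $y>y_\sigma-\varepsilon_1$ with $\varepsilon_1>0$. By (\ref{UF}), the Paley--Wiener theorem and the boundedness of $V$, the function $e^{2\pi\varepsilon_1t}g(t)$ is square-integrable on $(R,\infty)$.

The Laplace transform $\int_0^\infty e^{-zt}g(R+t)\,dt$ is therefore holomorphic for $\Re z>-2\pi\varepsilon_1$. Rotating the contour through angles up to $\pm2\pi/3$ continues it to $|\arg z|<7\pi/6$, with the bound $O(1/|z|)$ for $|\arg z|\le\pi$. It is thus entire and tends to zero at infinity. Hence $g=0$.
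\end{proof}

\subsection{Growth near the real axis}
Iteration of Proposition \ref{dualcross} along the continued fraction of $x$ improves the bound $e^{C/y}$ to an arbitrarily small power of $1/y$.

\begin{propn}\label{growth}
For every $\varepsilon>0$ there are $r$ and $C$ such that
\[
|\hH(t,\tau)|\le Cy^{-\varepsilon}\qquad\text{for }\;y\le1,\quad|\arg t|\le\tfrac{2\pi}3,\quad|t|\ge r^2/y .
\]
\end{propn}

\begin{proof}
Let $\varepsilon\le1$, $y_0=1/100$ and $\beta=\pi/120$. By Lemma \ref{dual} we may assume $y\le y_0$. Let $d_y(P)$ be the distance from $P$ to the set
\[
\Omega_y=\bigl\{|P|\ge r/\sqrt y,\ \ |\arg P|\le\tfrac\pi3+2y\bigr\},
\]
and put
\[
\CM(\tau)=\sup_{\Re P\ge1}|\hH(P^2,\tau)|\,e^{-\varepsilon d_y(P)^2}.
\]
By Lemma \ref{dual}, the points with $\varepsilon d_y^2\ge C/y$ contribute at most $1$. If $r$ is large, all other points satisfy
\begin{equation}\label{good}
|P|\sqrt y\ge r/2,\qquad|\arg P|\le3\pi/8 .
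\end{equation}
The function $\hH$ is periodic in $\tau$, and it goes to its complex conjugate under $(P,\tau)\to(\bar P,-\bar\tau)$. We may therefore take $0\le x\le\frac12$. Then $|\tau|^2\le\frac13$ and $y'\ge3y$.

\emph{Case $y'\le y_0$.} From $\sin\theta=\sqrt{yy'}$ we get $\theta\le2(y'-y)$. Hence $\tau\Omega_y\subset\Omega_{y'}$, and
\[
d_{y'}(p_s)^2\le(|\tau|d_y(P)+|s|)^2\le d_y(P)^2+\tfrac32s^2 .
\]
Choose $\delta$ small and then $r$ large. For $P$ as in (\ref{good}), Lemma \ref{jost} gives $|P_*|^{\Delta-1}|\kappa(p_s,P)|\le1+\varepsilon$. Lemma \ref{saddle} and the Gaussian integral now yield
\begin{equation}\label{step}
\CM(\tau)\le1+(1+\varepsilon)^2\CM(\tau').
\end{equation}

\emph{Case $y'>y_0$.} We show that $\CM(\tau)\le C$. Choose two rays, with $\arg P$ in $[\frac{3\pi}8,\frac{2\pi}5]$ and in $[-\frac{2\pi}5,-\frac{3\pi}8]$, on which $P_*$ makes an angle at least $\beta$ with the imaginary axis. Together with the arc $|P|\sqrt y=r/2$ they bound a region containing (\ref{good}). The function $\hH(P^2,\tau)$ is bounded and holomorphic in this region. By the maximum principle it suffices to estimate it on the boundary.

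Suppose that $P_*$ makes an angle at least $\beta$ with the imaginary axis. By the conjugation symmetry we may assume $\Re P_*>0$, so that Lemma \ref{saddle} applies. On the segment we have $|\kappa|\le C(1+|P_*|)^{1-\Delta}$. We also have $|\hH(p_s^2,\tau')|\le C$, because $\Re p_s\ge1/\sqrt{y'}$ and $y'>y_0$. Since $\Delta\ge1$, this gives $|\hH(P^2,\tau)|\le C$.

The remaining boundary points lie on the arc, and they occur only if $\sin\theta\ge\gamma$. Then $1/|\tau|\le y'/\gamma$ and $|P_*|=r/2\sqrt{y'}$. Use (\ref{Kdef}) with the contour $\Re p=|P_*|$, and write $p-P_*=a+iv$ with $0\le a\le r/\sqrt{y'}$. With constants depending on $r$, the Gaussian is at most $C\exp(-2\pi y'v^2+C\sqrt{y'}|v|)$, and $|\kappa\hH|\le C\exp(C\sqrt{y'}|v|)$. The prefactor is at most $C\sqrt{y'}$. The integral is again bounded.

After at most $\log_3(1/y)$ applications of (\ref{step}) we reach the second case. Hence $\CM(\tau)\le Cy^{-3\varepsilon}$. Since $d_y=0$ on $\Omega_y$ and $\varepsilon$ is arbitrary, the proposition follows.
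\end{proof}

\section{Realization of the scalar product on Teichm\"uller space}

\subsection{Verlinde's integral as a Laplace transform}
Fix $\varepsilon=1/10$. For $t_0>0$ let $\mathcal C(t_0)$ be the upward oriented contour formed by the rays $t_0+e^{\pm7\pi i/12}\BR_+$. By (\ref{Nas}) and Lemma \ref{dual} we may deform (\ref{Wdef}) into
\begin{equation}\label{W2}
W(\tau)=\frac2i\int_{\mathcal C(t_0)}\nu(t)\,e^{4\pi ty}\,\hH(t,\tau)\hH(t,-\bar\tau)\,dt .
\end{equation}
This function is real and periodic in $x$. For $y\le1$ take $t_0=2r^2/y$ and use Proposition \ref{growth}. For $y\ge1$ take $t_0=1/y$ and use Lemma \ref{dual}. The result is
\begin{equation}\label{Wbound}
|W|\le C\omega_1,\qquad
\omega_1=\begin{cases}y^{k-2-2\varepsilon}&(y\le1),\\ y^{-1/2}&(y\ge1).\end{cases}
\end{equation}
Let $\CD$ be the space of functions $\int g(u)q^udu$ with $g\in L^2$ compactly supported in $(0,\infty)$. By the Paley--Wiener theorem it is dense in $A^2(\omega_1)$ and in $A^2(y^{-1/2})$.

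\begin{propn}\label{laplace}
$A^2(\omega_1)\subset\HL$, and for $F_1,F_2\in A^2(\omega_1)$ one has
\begin{equation}\label{formula}
\langle F_1,F_2\rangle_{\HL}=\int_\BH\bar F_1F_2\,W\,d^2\tau .
\end{equation}
\end{propn}

\begin{proof}
Apply Parseval's identity to Proposition \ref{growth} at $y=r^2/|t|$. For each fixed $C_1$ this gives $\sum_{j\le C_1|t|}|\ha_j(t)|^2\le C|t|^{2\varepsilon}$, when $|\arg t|\le2\pi/3$ and $|t|\ge r^2$.

Now let $|\arg u|\le7\pi/12$ and $l\le j<2l$, with $|u|+l$ large. Around $u+j$ there is a disc of radius $\gamma(|u|+l)$ on which the last bound applies. All these discs lie in one set of area $O((|u|+l)^2)$. The mean value inequality therefore gives
\[
\sum_{l\le j<2l}|\ha_j(u+j)|^2\le C(|u|+l)^{2\varepsilon}.
\]
Summing over $l=1,2,4,\dots$ we obtain, for $u$ bounded away from zero,
\begin{equation}\label{column}
\sum_{j\ge0}|\nu(u+j)|\,|\ha_j(u+j)|^2\le C|u|^{1-k+3\varepsilon}.
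\end{equation}
The series converges locally uniformly, and the exponent is negative since $k\ge\frac32$.

By (\ref{UF}) and (\ref{column}), every $F_i=\int g_i(u)q^udu\in\CD$ lies in $\HL$, with coefficient function $Vg_i$. For $n\ge0$ put
\[
\Psi_n(u)=\sum_{j\ge n}\nu(u+j)\,\ha_j(u+j)\,\ha_{j-n}(u+j),
\]
and write $W=\sum_nW_n(y)e^{2\pi inx}$. Both sides of (\ref{formula}) are finite sums over $n\in\mathbb Z$ of integrals of $\overline{g_1(u+n)}\,g_2(u)$ against a function of $u$. For $n\ge0$ this function is $\Psi_n(u)$ on the left. On the right, by Plancherel's theorem in $x$, it is $\int_0^\infty e^{-2\pi(2u+n)y}W_n(y)\,dy$. The terms with $n<0$ follow by hermiticity. So it remains to compare these two functions.

From (\ref{W2}),
\[
e^{-2\pi ny}W_n(y)=\frac2i\sum_{j\ge n}\int_{\mathcal C(t_0)}\nu(t)\,\ha_j(t)\,\ha_{j-n}(t)\,e^{4\pi(t-j)y}\,dt .
\]
Move the $j$-th contour to $\mathcal C(t_0+j)$. By (\ref{column}) and the Cauchy--Schwarz inequality we may then sum under the integral sign:
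\[
e^{-2\pi ny}W_n(y)=\frac2i\int_{\mathcal C(t_0)}\Psi_n(u)\,e^{4\pi uy}\,du .
\]
The function $\Psi_n$ is holomorphic to the right of the contour and decays there like a power. For $u>t_0$ Cauchy's theorem gives
\[
\int_0^\infty e^{-2\pi(2u+n)y}W_n(y)\,dy=\frac1{2\pi i}\int_{\mathcal C(t_0)}\frac{\Psi_n(u')}{u-u'}\,du'=\Psi_n(u).
\]
As $t_0>0$ is arbitrary, (\ref{formula}) holds on $\CD$. By (\ref{Wbound}), a sequence in $\CD$ that converges in $A^2(\omega_1)$ converges in $\HL$ as well. The two limits agree because point evaluations are continuous on both spaces.
\end{proof}

\subsection{Modular invariance}
Fix an integer $n\ge k$. For $\sigma\in\BH$ the function $\varphi_\sigma=(\tau-\bar\sigma)^{-n}$ and its transform $(-i\tau)^{-k}\varphi_\sigma(-1/\tau)$ both lie in $A^2(\omega_1)$. Since $\SSS$ is unitary, (\ref{equiv}) and (\ref{formula}) give
\[
\int_\BH\bar\varphi_{\sigma_1}\varphi_{\sigma_2}\bigl(W(\tau)-|\tau|^{2k-4}W(-1/\tau)\bigr)\,d^2\tau=0 .
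\]
Pass to the coordinate $z=(\tau-i)/(\tau+i)$ and expand around $\sigma_1=\sigma_2=i$. One finds that $|\tau+i|^{-2n}$ times the bracket defines a finite measure on the disc, all of whose moments in $z,\bar z$ vanish. So the bracket is zero. Thus $W/\omega$ is modular invariant, and it is bounded on the fundamental domain by (\ref{Wbound}). This proves part (b) of Theorem \ref{main}.

\subsection{Completeness}
\begin{lem}\label{dense}
$\CD$ is dense in $A^2(\omega)$.
\end{lem}

\begin{proof}
We use the standard method of approximating the weight. For $\delta>0$ put $\omega^\delta=y^{-1/2}\lambda(\tau+i\delta)^{2\Delta-2}$. Then $\omega^\delta\ge\omega$, and $\omega^\delta\to\omega$ locally uniformly as $\delta\to0$. For fixed $\delta$ the weight is comparable to $y^{-1/2}$. It therefore suffices to approximate $F\in A^2(\omega)$ by elements of the spaces $A^2(\omega^\delta)$.

The function $-\log\lambda$ is a maximum of harmonic functions. So $\omega^\delta=y^{-1/2}e^{-\psi}$ with $\psi$ subharmonic. For such weights Berndtsson's form of the Donnelly--Fefferman theorem \cite{Be} solves $\bar\partial u=v$ with
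\[
\int|u|^2y^{-1/2}e^{-\psi}\,d^2\tau\le C\int|v|^2y^{3/2}e^{-\psi}\,d^2\tau,
\]
where $C$ does not depend on $\psi$. Choose a compactly supported cutoff $0\le\chi\le1$ with $y|\nabla\chi|\le1$, equal to $1$ on a large compact set. Apply the estimate to $v=F\bar\partial\chi$, with $\delta$ so small that $\omega^\delta\le2\omega$ on the support of $\chi$. Then $\chi F-u$ lies in $A^2(\omega^\delta)$ and is as close to $F$ in $A^2(\omega)$ as we wish.
\end{proof}

Since $|W|\le C\omega$, the limit argument in the proof of Proposition \ref{laplace} now shows that $A^2(\omega)\subset\HL$ continuously, and that (\ref{formula}) holds on $A^2(\omega)$.

\section{The Verlinde conjecture}

It remains to show that every $F_f$ is square-integrable. We have to sum over all cusps of $\BH$.

\subsection{Summation over the cusps}
Put $\SB=\SSS^{-1}\ST^{-1}\SSS=\SR_{P_0}^{-1}\ST^{-1}\SR_{P_0}$. Let $\CW$ consist of the empty word and of all words in $\ST$ and $\SB$ whose leftmost letter is $\SB$.

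\begin{propn}\label{bessel}
$\sum_{\sg\in\CW}\|\SL^{-1}\sg f\|^2\le C\|f\|^2$ for all $f\in\HT$.
\end{propn}

The proof uses an operator version of the additivity of horocyclic lengths along the Farey tree, which underlies Bowditch's proof of McShane's identity \cite{Bo}. This additivity holds at a complex value of the boundary length, and we return to real values by interpolation.

\begin{proof}
Replace $P_0$ by a complex variable $\zeta$ with $|\Im\zeta|\le b/2$. We write $\SB_\zeta$ and $\sg_\zeta$ for the operators built from (\ref{Rdef}).

\emph{Step 1: the line $\Im\zeta=b/2$.} Let $\CV$ be the form domain of $\SL$, and $h_i(f)=\|\sh_i^{1/2}f\|^2$. With $\zeta_0=\Re\zeta$ we have $\SR_\zeta=\sh_1^{1/2}\SR_{\zeta_0}\sh_1^{1/2}$. This operator maps the span of the Gaussians onto itself. We use the identity $e^{\mathsf a/2}e^{\mathsf a'}e^{\mathsf a/2}=e^{\mathsf a+\mathsf a'}$, valid for operators with a scalar commutator. It shows that $\sh_1^{1/2}\sh_i\sh_1^{1/2}$ equals $e^{\sz_1+\sz_2}$, $e^{\sz_2}$, $1$ for $i=1,2,3$. Since $\SR_{\zeta_0}$ permutes the $\sz_i$, we find
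\[
h_1(\SR_\zeta f)=e^{2\pi b\zeta_0}h_2(f),\qquad h_2(\SR_\zeta f)=e^{2\pi b\zeta_0}h_3(f),\qquad h_3(\SR_\zeta f)=h_1(f).
\]
So $\SR_\zeta^{\pm1}$ extend to operators on $\CV$ of norm at most $e^{C|\zeta|}$.

The functional equation of $e_b$ gives $h_1(\ST f)=h_1(f)+h_2(f)$. Put $h=h_2+h_3$. As $\ST$ commutes with $\SL$, we get $h(\ST f)=h_3(f)$. Conjugating the first of these relations with $\SR_\zeta$ gives $h(\SB_\zeta f)=h_2(f)$. Therefore
\[
h(f)=h(\ST f)+h(\SB_\zeta f),
\]
and the sum of $h(\sg_\zeta f)$ over all words of a given length $n$ equals $h(f)$.

From $\sh_1\le\SL$ it follows that $\sh_3=\sh_1^{-1}\ge\SL^{-1}$. Hence $h(\ST^mf)\ge\|\SL^{-1/2}f\|^2$ for all $m$. The words $\ST^{n-|\sg|}\sg$ with $\sg\in\CW$, $|\sg|\le n$, are distinct. Letting $n\to\infty$ we obtain
\begin{equation}\label{top}
\sum_{\sg\in\CW}\|\SL^{-1/2}\sg_\zeta f\|^2\le\|\SL^{1/2}f\|^2 .
\end{equation}

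\emph{Step 2: an analytic family.} Put $\widetilde\SR_\zeta=\SL^{-i\zeta/b}\SR_\zeta\SL^{i\zeta/b}$, and define $\widetilde\sg_\zeta$ in the same way. Consider matrix elements of $\widetilde\SR_\zeta^{\pm1}$ between vectors of compact support in $P$. By (\ref{Rdef}) and $\sh_1^{\pm1}\le\SL$, they are holomorphic in the strip and bounded and continuous on its closure.

On the upper boundary $\|\widetilde\SR_\zeta^{\pm1}\|\le e^{C|\zeta|}$ by Step 1. The same holds on the lower boundary because $\widetilde\SR_\zeta^\dagger=\widetilde\SR_{\bar\zeta}^{-1}$. By the three lines theorem the $\widetilde\SR_\zeta^{\pm1}$ are holomorphic families of bounded operators, of at most exponential growth. Such families attain their boundary values strongly almost everywhere, so the same is true of the products $\widetilde\sg_\zeta$. On the upper boundary (\ref{top}) reads
\begin{equation}\label{top2}
\sum_{\sg\in\CW}\|\SL^{-1}\widetilde\sg_\zeta f\|^2\le\|f\|^2 .
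\end{equation}

\emph{Step 3: reflection.} The blocks are even in $P_0$. For real $\zeta$, (\ref{Ff}) and (\ref{equiv}) therefore give $\sg_\zeta=d_\zeta^{-1}\sg_{-\zeta}d_\zeta$, where $d_\zeta$ is multiplication by
\[
N_{Q/2-i\zeta}(P)/N_{Q/2+i\zeta}(P)=S_b(\tfrac Q2-i\zeta\pm2iP).
\]
Equivalently, $\widetilde\sg_\zeta=e_\zeta^{-1}\widetilde\sg_{-\zeta}e_\zeta$ with $e_\zeta=d_\zeta\SL^{2i\zeta/b}$. In the closed strip $d_\zeta$ has no zeros or poles for real $P$. By (\ref{Sb}), $|d_\zeta|$ equals $e^{4\pi P\Im\zeta}$ up to a factor between $e^{-C(1+|\zeta|)}$ and $e^{C(1+|\zeta|)}$. Thus $\|e_\zeta^{\pm1}\|\le e^{C(1+|\zeta|)}$, and the relation continues to the whole strip. As $e_\zeta$ commutes with $\SL$, (\ref{top2}) holds on the lower boundary with an additional factor $e^{C(1+|\zeta|)}$.

Now apply the three lines theorem to the vector-valued function $e^{-\zeta^2}(\SL^{-1}\widetilde\sg_\zeta f)_{\sg}$, with $\sg$ running over a finite subset of $\CW$. The resulting bound at $\zeta=P_0$ does not depend on the subset. For real $\zeta$ the operator $\SL^{i\zeta/b}$ is unitary, and the proposition follows.
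\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Write $F_f=\int g(t)F(t,\tau)dt$. By (\ref{UF}) and the boundedness of $U$,
\begin{equation}\label{cusp}
\int_{y\ge1/2}|F_f|^2\omega\,d^2\tau\le\frac12\int_0^\infty|Ug|^2\,t^{-1/2}e^{-2\pi t}\,dt\le C\|\SL^{-1}f\|^2 .
\end{equation}
Here we used $\omega\le y^{-1/2}$ and $t^{-1/2}e^{-2\pi t}\le C\nu(t)(\cosh2\pi bP)^{-2}$.

By (\ref{equiv}), $\ST$ and $\SB$ act on $F_f$ through the substitutions $\tau\to\tau+1$ and $\tau\to\tau/(\tau+1)$. For a word $\sg$, (\ref{cusp}) applied to $\sg f$ bounds the integral of $|F_f|^2\omega$ over the corresponding modular image of the half-plane $y\ge\frac12$. For $\sg\in\CW$ these images are the horodiscs at $\infty$ and at all positive rational numbers. Replacing $f$ by $\SSS f$ gives the horodiscs at the remaining cusps. Together they cover $\BH$. So Proposition \ref{bessel} yields
\[
\int_\BH|F_f|^2\omega\,d^2\tau\le C\|f\|^2 .
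\]
With Section 5 this proves (a). Part (c) is then (\ref{formula}). \qed

\section{Final remarks}

Theorem \ref{main} identifies the mapping class group representation with a classical one.

\begin{cor}
The representation on $\HT$ is unitarily equivalent to the holomorphic discrete series of weight $k=\Delta+\frac12$, restricted to the modular group. In particular it depends on $c$ and on the boundary length only through $\Delta$.
\end{cor}

\begin{proof}
The discrete series is realized on $A^2(y^{k-2})$, where the transformations (\ref{equiv}) are unitary. Since $\lambda^2\le2y/\sqrt3$, we have $\omega\le Cy^{k-2}$. The inclusion of $A^2(y^{k-2})$ into $A^2(\omega)=\HL$ is therefore a bounded injective intertwiner. Its range is dense by Lemma \ref{dense}. The unitary factor in its polar decomposition is the required equivalence.
\end{proof}

The theorem also provides the coherent states asked for in \cite{T1}. Define $|\tau\rangle\in\HT$ by $\langle\tau|f\rangle=F_f(\tau)$. The wave function of $\langle\tau|$ in the length representation is the normalized conformal block, and $\langle\tau|\tau\rangle/|\eta|^2$ is the Liouville one-point function up to a constant. Part (c) is the weakly convergent resolution of the identity
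\[
\int_\BH d^2\tau\;W(\tau)\,|\tau\rangle\langle\tau|={\rm id}.
\]
The Toeplitz operator with symbol $W/\omega$ is thus positive and invertible on $A^2(\omega)$. We do not know whether the function $W$ itself is always positive.

Our proof covers only the one-holed torus. For the four-holed sphere one would first need a replacement for Lemma \ref{dual}(i) in the elliptic nome, which the instanton sum does not supply directly. When Teichm\"uller space has higher dimension, one would also need a replacement for the continued fraction used in Proposition \ref{growth}. The second part of Verlinde's conjecture remains open for these surfaces.

\end{document}
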